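# A short proof of Pisier's simultaneous extension theorem for $H^1$ and $H^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier proved that if an operator $u:H^1\to L_1(\mu)$ has an extension $L_1\to L_1(\mu)$ of norm $C_1$, and maps $H^\infty$ into $L_\infty(\mu)$ with norm $C_\infty$, then a single extension satisfies both bounds up to a numerical factor. We give an elementary proof, valid for every measure space, with the bounds $6C_1$ and $3C_\infty$. No interpolation theory is used. It is replaced by the identity
$$(s+F)^3=s^2(s+3F)+F^2(3s+F),$$
where $s$ is a positive number and $F$ is an analytic function with non-negative real part.

## Introduction

Throughout, $D$ is the open unit disc, $\mathbf T$ is its boundary, $m$ is the Haar probability measure on $\mathbf T$, and $L_p=L_p(\mathbf T,m)$. Functions in the Hardy space $H^p$ are identified with their boundary values, and inequalities on $\mathbf T$ are meant $m$-almost everywhere. The few facts about $H^p$ that we need are in the first two chapters of [G].

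The motivating example is a Carleson measure, that is, a positive measure $\mu$ on $D$ for which
$$\int |x|\,d\mu\le K\|x\|_1\qquad (x\in H^1).\tag{0.1}$$
Following [P2], apply (0.1) to the outer function of modulus $\sup_i|x_i|$, which dominates each $|x_i|$ in $D$. This shows that the inclusion $u:H^1\to L_1(\mu)$ satisfies, with $C_1=K$ and for all finite sequences $(x_i)$,
$$\int\sup_i|u(x_i)|\,d\mu\le C_1\int\sup_i|x_i|\,dm.\tag{0.2}$$

By a theorem of Lévy [L], an operator from a subspace of $L_1$ into $L_1(\mu)$ satisfies (0.2) exactly when it extends to $L_1$ with norm at most $C_1$. The necessity of (0.2) is easy. If $u$ is defined on $L_1$ and $x_i=\sum_j c_{ij}1_{A_j}$ with disjoint sets $A_j$, one integrates the inequality $\sup_i|u(x_i)|\le\sum_j\sup_i|c_{ij}|\,|u(1_{A_j})|$, and the general case follows by density. Hence Theorem 1 below contains the statement in the abstract. We will not use the other half of Lévy's theorem.

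Theorem 1, with unspecified constants, is the main result of Pisier's paper [P2]. For a Carleson measure, the adjoint of the extension is a linear map $\varphi\mapsto G$ from $L_\infty(\mu)$ to $L_\infty$ such that
$$\int xG\,dm=\int x\varphi\,d\mu\quad(x\in H^1),\qquad \|G\|_\infty\le 6K\|\varphi\|_\infty,\qquad \|G\|_1\le 3\|\varphi\|_1 .$$
As explained in [P2], this is the theorem of Jones [J] on solving $\bar\partial g=\varphi\mu$ with both an $L_\infty$ and an $L_1$ estimate on the boundary.

Recall that a couple of subspaces $S_0\subset A_0$, $S_1\subset A_1$ is *$K$-closed* if any splitting in $A_0+A_1$ of an element of $S_0+S_1$ can be replaced by a splitting in $S_0+S_1$, at the cost of a fixed factor in the two norms. Pisier derives his theorem, by the Hahn–Banach theorem, from the $K$-closedness of
$$L_1(\mu;H^\infty)\subset L_1(\mu;L_\infty),\qquad H^1(L_\infty(\mu))\subset L_1(m;L_\infty(\mu)).\tag{0.3}$$
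The difficulty lies in (0.3). It is treated in [P2] by the "square/dual/square" method of [P1], together with M. Riesz's theorem, a vector-valued form of Jones' interpolation theorem, bilinear interpolation, and complex interpolation of lattices.

A second route to (0.3) comes from the later theory of BMO-regular lattices (see [KX1], [K, Theorem 3.3], and the account in [R]). One majorizes an integrable function by a weight whose logarithm is in BMO, and then applies the $K$-closedness theorem for weighted $H^\infty$ spaces ([CMW], [KX1]). Apart from its constants, our Lemma 2 can be obtained in this way, so it is the proof rather than the statement that we put forward.

The closest earlier technique is that of analytic cut-off functions, due to Bourgain [B] and developed by Kislyakov and Xu ([X], [KX2], [K]; see also [KZ, Section 3.1]). To truncate $x$ at height $a$, one uses a power of $(\alpha+i\tilde\alpha)^{-1}$, where for instance $\alpha=\max\{1,(|x|/a)^{1/2}\}$ and $\tilde\alpha$ is the conjugate function. We borrow three ideas from this work: taking a square root in order to work in $L_2$, inverting a function of positive real part, and improving a cut-off by composing it with a polynomial.

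That construction uses a new conjugate function for each height, and estimates the remainder one height at a time. Theorem 1 needs one integrable majorant for the remainders at all heights. We therefore conjugate only once, before the height is chosen, and let the height enter as an additive constant. The binomial formula then gives both required bounds pointwise, and the only norm estimate needed is Parseval's identity. We know of no earlier occurrence of this formula for the splitting. The Hahn–Banach step follows Lévy and Pisier, arranged so as to need no assumption on $\mu$.

## Main results

**Theorem 1.** *Let $(\Omega,\mathcal A,\mu)$ be any measure space, and let $u:H^\infty\to L_\infty(\mu)$ be a linear operator of norm at most $C_\infty$. Suppose that (0.2) holds for all finite sequences in $H^\infty$. Then $u$ has a linear extension $\tilde u:L_\infty\to L_\infty(\mu)$ such that, for all $f\in L_\infty$,*
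$$\|\tilde u(f)\|_\infty\le 3C_\infty\|f\|_\infty,\qquad \|\tilde u(f)\|_1\le 6C_1\|f\|_1 .$$

By density, $u$ and $\tilde u$ then extend continuously to $H^1$ and $L_1$ respectively, with values in $L_1(\mu)$, and they agree on $H^1$.

**Proof.** We use the following lemma, whose proof is given afterwards. The point is that $B$ depends on neither $a$ nor $x$.

**Lemma 2.** *For every $b\ge0$ in $L_1$ there is $B\ge0$ in $L_1$, with $\int B\,dm\le2\int b\,dm$, having the following property. If $a\ge0$ is a number and $x\in H^\infty$ satisfies $|x|\le a+b$ on $\mathbf T$, then $x=x'+x''$ with $x',x''\in H^\infty$ and*
$$|x'|\le 3a,\qquad |x''|\le 3B\qquad\text{on }\mathbf T .$$

Let $V$ be the space of integrable simple functions on $\Omega$. We view an element $w$ of the algebraic tensor product $V\otimes L_\infty$ as a simple function from $\Omega$ to $L_\infty$, and set
$$N(w)=\inf\Big\{3C_\infty\int a\,d\mu+6C_1\int b\,dm\Big\}.$$
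The infimum runs over all non-negative $a\in V$ and $b\in L_1$ such that
$$|w(\omega)|\le a(\omega)+b\quad\text{on }\mathbf T,\ \text{ for every }\omega\in\Omega.\tag{1}$$
Such pairs exist (take $a(\omega)=\|w(\omega)\|_\infty$ and $b=0$), and they can be added and scaled. So $N$ is a seminorm.

Define a linear form $\ell$ on $V\otimes H^\infty$ by $\ell(\varphi\otimes x)=\int\varphi\,u(x)\,d\mu$. We claim that $|\ell|\le N$.

Let $w\in V\otimes H^\infty$, and let $a,b$ satisfy (1). Write $w=\sum_{i=1}^n1_{E_i}\otimes x_i$, where $x_i\in H^\infty$ and the $E_i$ are disjoint non-empty sets of finite measure, on each of which $a$ has a constant value $a_i$. Then $|x_i|\le a_i+b$. Lemma 2 gives $x_i=x_i'+x_i''$ with $|x_i'|\le3a_i$ and $\sup_i|x_i''|\le3B$. Using $\|u\|\le C_\infty$ for the $x_i'$ and (0.2) for the $x_i''$, we get
$$\begin{aligned}
|\ell(w)|&\le\sum_i\int_{E_i}|u(x_i')|\,d\mu+\int\sup_i|u(x_i'')|\,d\mu\\
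&\le 3C_\infty\sum_i a_i\,\mu(E_i)+3C_1\int B\,dm\\
&\le 3C_\infty\int a\,d\mu+6C_1\int b\,dm .
\end{aligned}$$
This proves the claim.

The Hahn–Banach theorem now extends $\ell$ to a linear form $\xi$ on $V\otimes L_\infty$ with $|\xi|\le N$. For $\varphi\in V$ and $f\in L_\infty$, the function $|\varphi(\omega)f|$ is bounded by each of
$$|\varphi(\omega)|\,\|f\|_\infty,\qquad (\sup|\varphi|)\,|f|,\qquad |\varphi(\omega)|^2+|f|^2 .$$
Therefore
$$|\xi(\varphi\otimes f)|\le 3C_\infty\|f\|_\infty\|\varphi\|_1,\tag{2}$$
$$|\xi(\varphi\otimes f)|\le 6C_1\|f\|_1\sup|\varphi|,\tag{3}$$
$$|\xi(\varphi\otimes f)|\le 3C_\infty\|\varphi\|_2^2+6C_1\|f\|_2^2.\tag{4}$$

Fix $f$. By (4), the linear form $\varphi\mapsto\xi(\varphi\otimes f)$ is bounded on $\{\varphi\in V:\|\varphi\|_2\le1\}$. Since $V$ is dense in the Hilbert space $L_2(\mu)$, there is a unique $\tilde u(f)\in L_2(\mu)$ with
$$\xi(\varphi\otimes f)=\int\varphi\,\tilde u(f)\,d\mu\qquad(\varphi\in V).$$
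Uniqueness shows that $\tilde u$ is linear. It also shows that $\tilde u(x)=u(x)$ for $x\in H^\infty$, because $u(x)\in L_1(\mu)\cap L_\infty(\mu)\subset L_2(\mu)$.

Finally, $\tilde u(f)$ is square integrable, so it vanishes outside a $\sigma$-finite set. Its norms in $L_\infty(\mu)$ and $L_1(\mu)$ can therefore be computed by testing against $V$, and (2) and (3) are the two required estimates. ∎

**Proof of Lemma 2.** Let $g=\sqrt b\in L_2$, and put
$$F(z)=\hat g(0)+2\sum_{n\ge1}\hat g(n)z^n\qquad(z\in D).$$
Since $g$ is real, Parseval's identity shows that $F\in H^2$ and $\|F\|_2^2\le2\|g\|_2^2=2\int b\,dm$. We take $B=|F|^2$. The real part of $F$ is the Poisson integral of $g$, so $\operatorname{Re}F\ge0$ in $D$ and $\operatorname{Re}F=\sqrt b$ on $\mathbf T$.

If $a=0$, then $|x|\le b\le B$, and we take $x'=0$, $x''=x$. Otherwise let $s=\sqrt a$. Then $|s+F|\ge s>0$ in $D$, so the functions
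$$x'=s^2\cdot\frac{s+3F}{s+F}\cdot\frac{x}{(s+F)^2},\qquad
x''=F^2\cdot\frac{3s+F}{s+F}\cdot\frac{x}{(s+F)^2}\tag{5}$$
are analytic. Their sum is $x$, because
$$s^2(s+3F)+F^2(3s+F)=(s+F)^3 .$$

Comparing real and imaginary parts, and using $\operatorname{Re}F\ge0$, we see that $|s+3F|$ and $|3s+F|$ are at most $|3s+3F|$. Thus the middle factors in (5) have modulus at most $3$. In particular $|x'|\le3|x|$ in $D$, so $x'$ and $x''=x-x'$ belong to $H^\infty$.

On $\mathbf T$, the last factor in (5) has modulus at most $1$, since
$$|s+F|^2\ge(\sqrt a+\sqrt b)^2\ge a+b\ge|x| .$$
Hence $|x'|\le3s^2=3a$ and $|x''|\le3|F|^2=3B$ on $\mathbf T$. ∎

**Remark.** For $x\in H^1$, formula (5) gives $x',x''\in H^1$ with the same bounds on $\mathbf T$, so that $x'\in H^\infty$. Now let $x_1,\dots,x_n\in H^1$ be split as $x_i=g_i+h_i$ with $g_i\in L_\infty$ and $h_i\in L_1$. Taking $a_i=\|g_i\|_\infty$ and $b=\sup_i|h_i|$, we obtain analytic splittings with
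$$\|x_i'\|_\infty\le3\|g_i\|_\infty\quad\text{for each }i,\qquad \int\sup_i|x_i''|\,dm\le6\int\sup_i|h_i|\,dm .$$
This is the $K$-closedness of (0.3), with constant $6$, for every finite $\Omega$, the case to which [P2] reduces the general one. For $n=1$ it is Jones' theorem that $(H^\infty,H^1)$ is $K$-closed in $(L_\infty,L_1)$.
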